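\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathfrak B}
\newcommand{\MM}{\mathfrak M}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em}
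\title[Stability for all highest weights]{Stability of representation cohomology sheaves for all highest weights on very general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An irreducible representation of a reductive group $G$, trivial on the center, defines a cohomology sheaf on the moduli space of principal $G$-bundles over a curve. Wang and Wen proved that this sheaf is slope stable when the genus is large compared with the highest weight, and asked whether that restriction is needed. We remove it for very general curves of genus at least $g_0$, where $g_0$ depends on $G$ but not on the representation. The result covers every topological type and every ample Cartier polarization. For large highest weights we obtain stability with a uniform margin.
\end{abstract}
\maketitle

\section{Introduction}

Direct images of universal bundles are a basic source of stable sheaves on moduli spaces. Kempf and Ein--Lazarsfeld proved the stability of Picard bundles on Jacobians \cite{Kem90,EL92}, and the higher rank theory is developed in \cite{BBN18}. Hwang treated the tangent bundle of the moduli space of rank two bundles \cite{Hwa00}. Wang and Wen \cite{WW26} recently extended his theorem to principal bundles, and to representations other than the adjoint one. For a given group and genus, their result covers finitely many representations. Our aim is to cover all of them.

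We follow the notation of \cite{WW26}. Let $C$ be a smooth complex projective curve of genus $g\geq3$. Let $G$ be connected reductive, with derived group $G'$ and adjoint group $G_{\mathrm{ad}}=\prod_iG_i$, where the $G_i$ are simple with Lie algebras $\gfr_i$. For $\tau\in\pi_1(G)$, the moduli space of semistable $G$-bundles of type $\tau$ is $M_G^\tau(C)$. Fixing the induced $G/G'$-bundle $Q$ gives $M_{G,Q}^\tau(C)$. Let $M$ be one of these spaces, and let $U\subset M$ be the locus where all the induced $G_i$-bundles are regularly stable.

Let $(\rho,V)$ be a nontrivial irreducible representation of $G$, trivial on $Z(G)$, of dimension $r$. The bundles $E_\rho(P)=P\times^GV$ form a vector bundle $\EE_\rho$ on $U\times C$. With $p$ the projection to $U$, the \emph{cohomology sheaf} $\VV_\rho$ is the reflexive extension of $(R^1p_*\EE_\rho)^{**}$ to $M$. It has rank $(g-1)r$. Let $m_i$ be the value of the highest weight of $V$ on the coroot of the highest root of $G_i$, and put $m_\rho=\max_im_i$.

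By \cite[Theorem~1.1]{WW26}, if $m_\rho\leq g-1$, then $\VV_\rho$ is slope stable for every ample Cartier polarization. Question~1.4 of that paper asks whether the bound on $m_\rho$ can be dropped. We call $C$ \emph{very general} if its moduli point lies in no proper closed subset of the moduli space of curves defined over $\mathbb Q$.

\begin{theorem}\label{thm:main}
For every connected reductive group $G$ there is an integer $g_0(G)$ with the following property. Let $C$ be very general of genus $g\geq g_0(G)$, and let $M$ be $M_G^\tau(C)$ or $M_{G,Q}^\tau(C)$, for any $\tau$ and $Q$. Then, for every nontrivial irreducible representation $\rho$ trivial on $Z(G)$, the sheaf $\VV_\rho$ is slope stable with respect to every ample Cartier polarization.
\end{theorem}

This answers the question for very general curves of large genus. It leaves open the cases of special curves and of $3\leq g<g_0(G)$, and our $g_0(G)$ is not explicit.

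The theorem comes from a stronger estimate. Let $\ad_i$ be the universal bundle associated with $\gfr_i$, and put $\Theta_i=c_1(R^1p_*\ad_i)$. Define $e_i\geq0$ by $\tr_V(\xi^2)=e_i\tr_{\gfr_i}(\ad(\xi)^2)$ for $\xi\in\gfr_i$. Finally, put
\[
 \phi(t)=\min\{t,1-t\}.
\]

\begin{theorem}\label{thm:gap}
There are $g_0,m_0$ and $\eps>0$, depending only on $G$, with the following property. Let $C$ be very general of genus $g\geq g_0$. Let $\mathcal G\neq0$ be a torsion-free quotient of $\VV_\rho$ on $M_{G,Q}^\tau(C)$, and write
\begin{equation}\label{eq:quotient}
 \operatorname{rk}\mathcal G=t(g-1)r,\qquad c_1(\mathcal G)=\sum_ib_i\Theta_i.
\end{equation}
Then $b_i\geq\bigl(t+\eps\phi(t)\bigr)e_i$ for every $i$ with $m_i\geq m_0$.
\end{theorem}

Wang and Wen compute the restriction of $\VV_\rho$ to a Hecke curve exactly. Their computation is not available for large $m_i$, and we replace it by two inequalities on different parts of a degenerate curve. Fix $i$ and put $s=b_i/e_i$.

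\begin{itemize}[leftmargin=4.5em]
\item[Step 1.] We degenerate $C$ to a chain $X\cup D_1\cup\dots\cup D_\ell\cup Y$ and twist the canonical bundle so that its Euler characteristic is distributed as $k,1,\dots,1,0$. The dual of $\mathcal G$ specializes to subspaces of sections on $X,D_1,\dots,D_\ell$, of relative dimensions $t_0,t_1,\dots,t_\ell$. Their weighted mean is $t$.
\item[Step 2.] Each $D_j$ is a chain of genus one curves whose length is independent of $\rho$. Varying the bundle on $D_j$ gives $s\geq t_j+\eps_0\phi(t_j)$; see Proposition~\ref{prop:chain}.
\item[Step 3.] On $X$, a curvature estimate shows that a Hecke family has almost balanced splitting type. This gives $s\geq t_0-\delta\phi(t_0)$ with $\delta$ as small as we wish; see Proposition~\ref{prop:hecke}.
\item[Step 4.] We take $\ell$ proportional to $g$, so that the gains in Step~2 exceed the loss in Step~3.
\end{itemize}

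The Hecke families and the vanishing theorem that we use on $Y$ come from \cite{WW26}. Twisting along a chain of curves is the technique of limit linear series \cite{EH86}. Step~2 uses the spectral gap theorem of Benoist--de Saxc\'e \cite{BdS16}, the idea of Lubotzky--Zelmanov \cite{LZ08} of applying a spectral gap to orthogonal projections, and Kempf--Ness convexity \cite{KN79}. The relation between curvature, nefness and slopes of direct images behind Step~3 is studied in general by Finski \cite{Fin24}.

\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:moduli} recalls the results of \cite{WW26} that we need and sets up the specialization. Sections~\ref{sec:chain} and~\ref{sec:hecke} carry out Steps~2 and~3. Section~\ref{sec:proof} proves the two theorems.

\section{Moduli spaces and test families}\label{sec:moduli}

\subsection{Divisor classes, vanishing and Hecke families}

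Let $M=M_{G,Q}^\tau(C)$. Let $\MM$ be the stack of $G$-bundles of type $\tau$ with an identification of the induced $G/G'$-bundle with $Q$.

Take a bundle $P$, a point $x\in C$ with a local coordinate, and a trivialization of $P$ to a fixed, sufficiently high order at $x$. Regluing $P$ at $x$ by loops in the highest root $\mathrm{SL}_2$ of $G_i$ gives an \emph{$i$th Hecke family} on $\Pp^1\times C$ \cite[\S4.1]{WW26}. This family has fiber $P$ at $0$, is constant away from $x$, and induces constant families of $G_j$-bundles for $j\neq i$. It depends algebraically on $P$ and the trivialization.

\begin{proposition}[Wang--Wen]\label{prop:WW}
Let $C$ be any smooth projective curve of genus $g\geq3$. Let $\rho'$ be a nonzero representation of $G_{\mathrm{ad}}$ without invariant vectors.
\begin{enumerate}
\item The stack $\MM$ is smooth and irreducible, and $M$ is normal and projective. The complements of $U$ in $M$ and of its preimage in $\MM$ have codimension at least two. The $\Theta_i$ form a basis of $\operatorname{Cl}(M)_{\mathbb Q}$, and $\Theta_i\cdot H^{\dim M-1}>0$ for $H$ ample.
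\item For general $(P,x)\in\MM\times C$, the bundle $E_{\rho'}(P)((g-1)x)$ has no cohomology.
\item Suppose that $G$ is almost simple and $m_{\rho'}\leq g-1$. Then there is a Hecke family all of whose members $P$ are stable with $H^0(C,E_{\rho'}(P))=0$, and on which $R^1p_*\EE_{\rho'}$ has positive degree.
\item If $m_i\leq g-1$, then a torsion-free quotient as in \eqref{eq:quotient} with $0<t<1$ satisfies $b_i\geq te_i$.
\end{enumerate}
\end{proposition}

In \cite{WW26}, (i) is Proposition~2.1 with Remark~2.2, and (ii) is Theorem~1.3. Statement (iii) combines (ii) with Proposition~4.2, Lemma~4.3 and Proposition~4.5. Statement (iv) is the non-strict inequality proved one factor at a time in \S5.1. That section assumes $m_\rho\leq g-1$. However, its argument for the $i$th factor uses only an $i$th Hecke curve, the results just listed, and Lemmas~3.10 and~5.1, and these require only $m_i\leq g-1$. We need (iv) only when $G_{\mathrm{ad}}$ is not simple.

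We have $c_1(\EE_\rho)=0$ and $\ch_2(\EE_\rho)=\sum_je_j\ch_2(\ad_j)$. Also $p_*\EE_\rho=0$ by (ii). Riemann--Roch therefore gives $c_1(R^1p_*\EE_\rho)=\sum_je_j\Theta_j$. Removing torsion subtracts an effective divisor, so
\begin{equation}\label{eq:c1}
 c_1(\VV_\rho)\cdot H^{\dim M-1}\leq\sum_je_j\,\Theta_j\cdot H^{\dim M-1}.
\end{equation}

The representations $\rho$ and $\rho^\vee$ have the same $r$, $m_i$ and $e_i$, so it suffices to prove Theorem~\ref{thm:gap} for $\VV_{\rho^\vee}$. By relative duality, the dual of this sheaf on $U$ is $p_*(\EE_\rho\otimes K_C)$. From now on we write $E(P)=E_\rho(P)$, and $p$ denotes the projection to the base of any family.

\subsection{Test families}

Fix an index $i$ such that $G_i$ acts nontrivially on $V$. Let $D$ be a connected nodal curve with some marked smooth points, and let $N$ be a line bundle on $D$. Write $\Bun^0(D)$ for the connected component of the trivial bundle in the smooth stack of $G'$-bundles on $D$.

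\begin{definition}
A \emph{test family} through $P\in\Bun^0(D)$ consists of a pointed smooth projective curve $(B,0)$, a $G'$-bundle $\PP$ on $B\times D$ and an isomorphism $\PP_0\simeq P$, such that:
\begin{enumerate}
\item $\PP$ is trivial on $B\times\{x\}$ for each marked point $x$;
\item for $j\neq i$, the induced $G_j$-bundle is pulled back from $D$;
\item $H^1(D,E(\PP_\zeta)\otimes N)=0$ for all $\zeta\in B$, and the vector bundle $\WW_\PP=p_*(E(\PP)\otimes N)$ has negative degree.
\end{enumerate}
For $s\in\mathbb R$, a subspace $Z\subset H^0(D,E(P)\otimes N)$ is \emph{$s$-admissible} if, for every test family through $P$, it is the fiber at $0$ of a subbundle of $\WW_\PP$ of degree at least $s\deg\WW_\PP$.
\end{definition}

Riemann--Roch on the normalization of $B\times D$ gives, for a test family,
\begin{equation}\label{eq:RR}
 \deg\WW_\PP=e_i\deg Rp_*\ad_i,\qquad \deg Rp_*\ad_j=0\quad(j\neq i).
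\end{equation}
The nodes contribute nothing, since the associated bundles have trivial determinant.

\subsection{Specialization of a quotient}\label{subsec:special}

Let $\mathcal C$ be a stable curve over $\C[[\varpi]]$, with special fiber $\mathcal C_0$ and smooth generic fiber. Let $\Bbbk$ be an algebraic closure of $\C((\varpi))$. It is abstractly isomorphic to $\C$, so Proposition~\ref{prop:WW} applies to $\mathcal C_\Bbbk$.

Choose a section $y$ through the smooth locus. A cocharacter of $G$ representing $\tau$ turns $\OO(y)$ into a $G$-bundle $P_\tau$ on $\mathcal C$. Let $Q$ be the induced $G/G'$-bundle. The relative stack of $G$-bundles with induced $G/G'$-bundle identified with $Q$ is smooth over $\C[[\varpi]]$, because $H^2$ vanishes on curves. Take the connected component of $P_\tau$, and remove the components of its special fiber that do not contain $P_\tau|_{\mathcal C_0}$. The resulting stack $\BB$ has geometric generic fiber $\MM$ and irreducible special fiber $\BB_0$.

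Let $F$ be a line bundle on $\mathcal C$ extending the canonical bundle of the generic fiber. Let $\BB^\circ\subset\BB$ be the open substack where $H^1(E(P)\otimes F)=0$, and assume that $\BB_0^\circ=\BB^\circ\cap\BB_0$ is nonempty. On $\BB^\circ$ we have the vector bundle $\WW=p_*(\EE_\rho\otimes F)$ and the line bundles $\mathcal D_j=\det Rp_*\ad_j$.

\begin{lemma}\label{lem:special}
Let $\mathcal G$ be a torsion-free quotient of $\VV_{\rho^\vee}$ on $M_{G,Q}^\tau(\mathcal C_\Bbbk)$, of rank $q>0$, with $c_1(\mathcal G)=\sum b_j\Theta_j$. There is a rank $q$ subbundle $\ZZ\subset\WW$ on a dense open substack $\BB_0'\subset\BB_0^\circ$ with the following property. If $B$ is a smooth projective curve and $f:B\to\BB_0^\circ$ meets $\BB_0'$, then the subbundle $\ZZ_f\subset f^*\WW$ extending $f^*\ZZ$ satisfies
\[
 \deg\ZZ_f\geq\sum_jb_j\deg f^*\mathcal D_j.
\]
\end{lemma}

\begin{proof}
Since $c_1(\mathcal D_j)=-\Theta_j$, there is an integer $a>0$ such that $(\det\mathcal G^\vee)^a$ is isomorphic on $U$ to $\mathcal N=\bigotimes_j\mathcal D_j^{ab_j}$. The line bundle $\mathcal N$ is defined on all of $\BB$. The inclusion of $\mathcal G^\vee$ gives a nonzero map
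\[
 \Psi:\mathcal N\longrightarrow\bigl(\textstyle\bigwedge^q\WW\bigr)^{\otimes a}
\]
over the preimage of $U$ in $\BB^\circ_\Bbbk$. This preimage has finite type, so $\Psi$ is defined after a finite extension of $\C[[\varpi]]$. The extension preserves the smoothness of $\BB$ and does not change $\BB_0$.

By Proposition~\ref{prop:WW}(i), $\Psi$ extends over the generic fiber of $\BB^\circ$. After multiplication by a power of the uniformizer, it extends over $\BB^\circ$ and is nonzero on a dense open substack $\BB_0'\subset\BB_0^\circ$. Its values lie in the closed cone of $a$th powers of decomposable vectors, so it defines a subbundle $\ZZ$ on $\BB_0'$. Finally, $f^*\Psi$ is a nonzero map $f^*\mathcal N\to(\det\ZZ_f)^a$, which gives the inequality.
\end{proof}

\section{Chains of genus one curves and a weight estimate}\label{sec:chain}

\subsection{The estimate on a chain}

Let $A$ be a diagonalizable operator with real eigenvalues on a vector space $W$, and let $Z\subset W$ have dimension $q$. Let $A$ act on $\bigwedge^qW$ as a derivation. Define $\wt(A,Z)$ to be the largest eigenvalue in whose eigenspace $\bigwedge^qZ$ has a nonzero component.

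Choose a maximal compact subgroup $G_c\subset G'$, and let $T\subset G'$ be the complexification of a maximal torus of $G_c$. Give $V$ a $G_c$-invariant Hermitian metric, and write $h$ for $\rho(h)$. Let $\nu:\mathbb G_m\to T$ be the sum of the positive coroots of $G_i$. Its differential acts on $V$ by a Hermitian operator $\nu_V$. Put
\[
 A=\frac{r\,\nu_V^2}{\tr\nu_V^2}-1.
\]
The following lemma is proved in Section~\ref{subsec:weight}.

\begin{lemma}\label{lem:weight}
There are a finite set $\Sigma\subset G_c$, elements $h_1,\dots,h_d\in G_c$ and numbers $c,\eps_0\in(0,1)$, all independent of $V$, with the following property. Suppose that
\[
 R_l=(1-\alpha_lh_l)(1-\beta_lh_l)^{-1},\qquad
 |\alpha_l|,|\beta_l|\leq c\leq|\alpha_l-\beta_l|\qquad(1\leq l\leq d),
\]
and put $\Phi_0=1$, $\Phi_l=R_l\cdots R_1$. For every subspace $Z\subset V$, with $t=\dim Z/r$, there are $0\leq l\leq d$ and $u\in\Sigma$ such that
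\[
 \wt(uAu^{-1},\Phi_lZ)\geq\eps_0r\phi(t).
\]
\end{lemma}

Put $L=(d+1)|\Sigma|+d$. We consider chains $D=C_1\cup\dots\cup C_L$ of irreducible curves of arithmetic genus one. Each $C_a$ has two smooth points $p_a^-,p_a^+$, and $p_a^+$ is glued to $p_{a+1}^-$. The marked points of $D$ are $p_1^-$ and $p_L^+$. Given integers $j_a$, let $N$ be the line bundle with
\begin{equation}\label{eq:N}
 N|_{C_a}=\OO\bigl(j_ap_a^+-(j_a-1)p_a^-\bigr).
\end{equation}
It has $\chi(N)=1$.

\begin{proposition}\label{prop:chain}
For any $j_1,\dots,j_L\geq2$ there is such a chain $D$ with the following property. For general $P\in\Bun^0(D)$, we have $H^1(D,E(P)\otimes N)=0$, and every $s$-admissible subspace $Z$ satisfies
\[
 s\geq t+\eps_0\phi(t),\qquad t=\dim Z/r.
\]
\end{proposition}

\begin{proof}
\emph{The chain.} We take $d+1$ blocks of smooth components, numbered $0,\dots,d$, with one nodal component between consecutive blocks. The components in each block are indexed by $\Sigma$.

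On a smooth component, choose $p_a^+-p_a^-$ of finite order greater than $j_a$. Then the nonzero section of $N|_{C_a}$ vanishes at neither of these two points. A nodal component is $\Pp^1/(0\sim\infty)$, with
\[
 p_a^-=1,\qquad p_a^+=x:=-c^{-1/(j_a-1)}.
\]
On it, $N$ is the line bundle of the point $x^{j_a}$.

Let $\mathfrak S$ be the stack of $G'$-bundles on $D$ that are trivial on the normalization of each nodal component, together with a degree zero reduction $P_T$ to $T$ on each smooth component. It is irreducible. For a character $\mu$ of $T$, write $P_T^\mu$ for the associated line bundle. The map $\mathfrak S\to\Bun^0(D)$ is smooth wherever all $P_T^\alpha$, for $\alpha$ a root, are nontrivial, since then $H^1(P_T^\alpha)=0$. So it suffices to treat a general point of $\mathfrak S$.

Let $\mathfrak S^\circ\subset\mathfrak S$ be the open substack where, for every $a$, the evaluations of $H^0(C_a,E(P)\otimes N)$ at $p_a^-$ and at $p_a^+$ are isomorphisms. There $H^1$ vanishes on every subchain, and $W=H^0(D,E(P)\otimes N)$ restricts isomorphically to the sections on each component. For a smooth component this gives
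\begin{equation}\label{eq:grading}
 W=\bigoplus_\mu V_\mu\otimes H^0(C_a,P_T^\mu\otimes N).
\end{equation}
Let $A_a$ be the operator on $W$ induced by the action of $A$ on the weight spaces $V_\mu$.

\smallskip\noindent\textbf{Claim.}
At a general point of $\mathfrak S$, every subspace $Z\subset W$ satisfies $\wt(A_a,Z)\geq\eps_0r\phi(t)$ for some smooth component $C_a$.

\smallskip
We first deduce the proposition. Let $Z$ be $s$-admissible, and choose $C_a$ as in the claim. Let $o$ be the order of $p_a^+-p_a^-$, and put $B=\operatorname{Pic}^0(C_a)$. Let $\mathcal M$ be the $o$th power of the Poincar\'e bundle on $B\times C_a$, normalized at $p_a^-$. It is trivial on both curves $B\times\{p_a^\pm\}$. We can therefore twist $P_T$ by $\nu(\mathcal M)$ and glue the result to the constant family on the other components. This gives a family $\PP$ through $P$.

The evaluation maps on the other components are still isomorphisms. Hence $H^1$ vanishes for every member of the family, and
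\[
 \WW_\PP=\bigoplus_\mu V_\mu\otimes p_*\bigl(P_T^\mu\otimes N\otimes\mathcal M^{\langle\mu,\nu\rangle}\bigr).
\]
By Riemann--Roch, the last direct image is a line bundle of degree $-o^2\langle\mu,\nu\rangle^2$. Thus $\PP$ is a test family, with $\deg\WW_\PP=-o^2\tr\nu_V^2$.

Let $\ZZ\subset\WW_\PP$ be a subbundle with fiber $Z$. Each nonzero Pl\"ucker coordinate of $Z$ gives a nonzero map from $\det\ZZ$ to the corresponding product of these line bundles. Therefore
\[
 \deg\ZZ\leq\Bigl(t+\frac{\wt(A_a,Z)}r\Bigr)\deg\WW_\PP,
\]
and admissibility gives $s\geq t+\eps_0\phi(t)$.

It remains to prove the claim. The gradings \eqref{eq:grading} vary algebraically on $\mathfrak S^\circ$. Failure of the inequality for all $a$ means that certain Pl\"ucker components of $Z$ vanish, which is a closed condition. Since Grassmannians are proper, it suffices to verify the claim at one point of $\mathfrak S^\circ$.

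On a smooth component indexed by $u\in\Sigma$, take the trivial bundle with the constant reduction $uT$. On the $l$th nodal component, glue the trivial bundle on $\Pp^1$ by $h_l$. Join the components by the identity. In the coordinate $z$, the sections of $E(P)\otimes N$ on the $l$th nodal component are
\[
 \frac{(1-zx^{-j_a}h_l)v}{1-zx^{-j_a}},\qquad v\in V.
\]
Both evaluations are isomorphisms. Up to a scalar, the value at $p_a^+$ is obtained from the value at $p_a^-$ by applying $R_l$, with $\alpha_l=x^{1-j_a}$ and $\beta_l=x^{-j_a}$. These real numbers have opposite signs, and $|\beta_l|<|\alpha_l|=c$. On a smooth component, the two values differ by a nonzero scalar.

Identify $W$ with $V$ by evaluation at $p_1^-$. For the component indexed by $u$ in block $l$, we obtain $A_a=\Phi_l^{-1}uAu^{-1}\Phi_l$. The claim now follows from Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Weights of subspaces in irreducible representations}\label{subsec:weight}

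Benoist and de Saxc\'e \cite[Theorem~1.2]{BdS16} prove that a probability measure on a connected compact simple Lie group has a spectral gap if its support generates a dense subgroup and has algebraic entries in the adjoint representation. Apply this to a finitely supported symmetric measure on each simple factor of $G_c$. We obtain a finite set $S\subset G_c$ and $\gamma>0$ such that
\begin{equation}\label{eq:spectral}
 \max_{h\in S}\|hv-v\|\geq\gamma\|v\|
\end{equation}
in every finite-dimensional unitary representation of $G_c$ without invariant vectors.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
All constants in this proof are independent of $V$ and $Z$.

\emph{Moments of $A$.} If the Casimir operator of $\gfr_i$ acts on $V$ by $c_V$, then $\nu_V^2\leq c_V|\nu|^2$ and $\tr\nu_V^2=rc_V|\nu|^2/\dim\gfr_i$. So $A$ has trace zero, and the spectrum of $A+1$ lies in $[0,\dim\gfr_i]$.

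Under the principal $\mathrm{SL}_2$ of $G_i$, the space $V$ is a sum of modules $\operatorname{Sym}^m\C^2$ with $m$ even. Put $w=m(m+2)$. On such a module the mean values of $\nu_V^2$ and $\nu_V^4$ are $w/3$ and $w(3w-4)/15$. Since $w=0$ or $w\geq8$, the second is at least $3/2$ times the square of the first. By Cauchy--Schwarz the same inequality holds on $V$. Hence
\[
 a:=\tr(A^2)/r\geq1/2.
\]

By Carath\'eodory's theorem, some probability measure with finite support $\Sigma\subset G_c$ agrees with Haar measure on the polynomials of degree at most $4$ in the entries of $\operatorname{Ad}(u)$. After translating it, we may assume $1\in\Sigma$. Write $\mathbb E$ for the mean with respect to this measure. Schur's lemma gives
\begin{equation}\label{eq:means}
 \mathbb E\,uAu^{-1}=0,\qquad\mathbb E\,uA^2u^{-1}=a.
\end{equation}
Expanding the commutators and using \eqref{eq:means}, we find, for every $h\in G_c$,
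\begin{equation}\label{eq:identity}
 (A^2+a)h=A[A,h]-\mathbb E\,[A,u]\,[A,u^{-1}h].
\end{equation}
Let $h_1,\dots,h_d$ be the elements of $\Sigma\cup\Sigma^{-1}S$.

\emph{Finding an operator that moves $Z$.} Let $\pi$ be the orthogonal projection onto $Z$, and put $\theta=\sqrt{r\phi(t)}$. For an operator $X$, let $\|X\|$ be its operator norm, and let $|X|_Z$ be the Hilbert--Schmidt norm of $(1-\pi)X\pi$. This is the norm of the induced map $Z\to V/Z$. Consequently,
\begin{gather}
 |X|_Z\leq\theta\|X\|,\qquad
 |XX'|_Z\leq\|X\|\,|X'|_Z+|X|_Z\|X'\|,\label{eq:leibniz}\\
 |\Phi^{-1}X\Phi|_Z\leq\|\Phi\|\,\|\Phi^{-1}\|\,|X|_{\Phi Z}.\label{eq:distort}
\end{gather}
If $X$ is Hermitian or unitary, then $\|[X,\pi]\|_{\mathrm{HS}}=\sqrt2\,|X|_Z$.

The representation of $G_c$ on the traceless endomorphisms of $V$ has no invariant vectors. The element $\pi-t$ has squared norm $rt(1-t)\geq\theta^2/2$. So \eqref{eq:spectral} gives $h\in S$ with $|h|_Z\geq\gamma\theta/2$.

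Put $X=A^2+a$. Then $\|X^{-1}\|\leq2$, and the formula $[X^{-1},\pi]=-X^{-1}[X,\pi]X^{-1}$ gives $|X^{-1}|_Z\leq8\|A\|\,|A|_Z$. Multiply \eqref{eq:identity} by $X^{-1}$ and apply \eqref{eq:leibniz}. We obtain a constant $c_1>0$ with
\begin{equation}\label{eq:moves}
 |A|_Z+\max_l\bigl|[A,h_l]\bigr|_Z\geq c_1\theta.
\end{equation}

Put $A^{(l)}=\Phi_l^{-1}A\Phi_l$. In operator norm, $R_l=1+(\beta_l-\alpha_l)h_l+O(c^2)$, so
\[
 A^{(l)}-A^{(l-1)}=(\beta_l-\alpha_l)[A,h_l]+O(c^2).
\]
It follows that
\[
 c\,\bigl|[A,h_l]\bigr|_Z\leq|A^{(l)}|_Z+|A^{(l-1)}|_Z+O(c^2)\theta.
\]
Fix $c$ sufficiently small. Then \eqref{eq:moves} gives an index $l$ with $|A^{(l)}|_Z\geq cc_1\theta/6$. By \eqref{eq:distort}, the subspace $Z'=\Phi_lZ$ satisfies $|A|_{Z'}\geq c_2\theta$ for a constant $c_2>0$.

\emph{Passing to weights.} Let $A'=uAu^{-1}$. Let $\pi_x$ be the orthogonal projection onto $e^{xA'}Z'$, for $x\geq0$. For a generator $v$ of $\det Z'$, put $\psi(x)=\log\|e^{xA'}v\|$. Then
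\[
 \psi'(x)=\tr(\pi_xA'),\qquad
 \psi''(x)=2|A'|_{e^{xA'}Z'}^2,\qquad
 \lim_{x\to\infty}\psi'(x)=\wt(A',Z').
\]
By \eqref{eq:distort}, $\psi''(x)\geq2e^{-2x\dim\gfr_i}|A'|_{Z'}^2$. Integration gives
\[
 \wt(A',Z')\geq\tr(\pi_0A')+\frac{|A'|_{Z'}^2}{\dim\gfr_i}.
\]
Now take the mean over $u\in\Sigma$. The first term on the right has mean zero by \eqref{eq:means}. The second is nonnegative, and it is at least $c_2^2\theta^2/\dim\gfr_i$ for $u=1$. Hence the mean of $\wt(uAu^{-1},Z')$ is at least $\eps_0\theta^2$ for a constant $\eps_0\in(0,1)$.
\end{proof}

\section{Hecke families and almost balanced splitting types}\label{sec:hecke}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:hecke}
For every $\delta\in(0,1)$ there are $w_0\geq8$ and $m_0$, independent of $V$, with the following property. For each $n\geq1$ there is a smooth curve $X$ of genus $4n+1$, with one marked point, such that the following holds whenever
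\[
 m_i\geq m_0,\qquad N\in\operatorname{Pic}(X),\qquad w_0\leq\chi(N)/n\leq4w_0.
\]
For general $P\in\Bun^0(X)$, we have $H^1(X,E(P)\otimes N)=0$, and every $s$-admissible subspace $Z$ satisfies
\[
 s\geq t-\delta\phi(t),\qquad t=\frac{\dim Z}{r\chi(N)}.
\]
\end{proposition}

\subsection{Nef classes on flag bundles}

Let $\widetilde G$ be the simply connected cover of $G_i$, with compact form $\widetilde G_c$. Give $\mathfrak p=\sqrt{-1}\operatorname{Lie}\widetilde G_c$ the Killing metric. Let $\lambda_0$ be the sum of the positive roots. For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module, and let $c_\lambda=\langle\lambda,\lambda+\lambda_0\rangle$ be its Casimir eigenvalue.

Fix a smooth curve $X_0$ of genus $5$. The traceless part $\rho'$ of $\operatorname{Sym}^2\gfr_i$ has no invariant vectors, and $m_{\rho'}=4$. Fix a Hecke family $\PP$ of $\widetilde G$-bundles on $\Pp^1\times X_0$ as in Proposition~\ref{prop:WW}(iii) for $\rho'$.

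By \cite{Ram75}, each stable bundle $\PP_\zeta$ has a unique reduction to $\widetilde G_c$ with flat Chern connection. These reductions vary smoothly with $\zeta$, by the implicit function theorem and the vanishing of $H^0(\ad\PP_\zeta)$. Let $\nabla$ be the resulting Chern connection on $\Pp^1\times X_0$, and let $\Omega$ be $\sqrt{-1}/2\pi$ times its curvature.

Use local coordinates $\zeta$ on $\Pp^1$ and $z$ on $X_0$. Put $dA_\zeta=\sqrt{-1}\,d\zeta\wedge d\bar\zeta$, and define $dA_z$ in the same way. The connection is flat along $X_0$. So, for $\xi$ in the real bundle associated with $\mathfrak p$,
\[
 \langle\xi,\Omega\rangle=b_\xi\,dA_\zeta+
 \sqrt{-1}\,\bigl(a_\xi\,d\zeta\wedge d\bar z+\bar a_\xi\,dz\wedge d\bar\zeta\bigr),
\]
with $a_\xi$ and $b_\xi$ linear in $\xi$. Let $|a|^2$ be the mean of $|a_\xi|^2$ over an orthonormal basis, and put $\kappa=\int|a|^2\,dA_\zeta\,dA_z$.

We have $\langle\xi,\Omega\rangle^2=-2|a_\xi|^2dA_\zeta\,dA_z$, and the trace form of $V(\lambda)$ is $c_\lambda\dim V(\lambda)/\dim\gfr_i$ times the Killing form. Hence $\EE_\lambda=\PP\times^{\widetilde G}V(\lambda)$ satisfies
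\begin{equation}\label{eq:ch2}
 \int\ch_2(\EE_\lambda)=-\kappa\,c_\lambda\dim V(\lambda).
\end{equation}
The last assertion of Proposition~\ref{prop:WW}(iii) then shows that $\kappa>0$.

For $\lambda\neq0$, let $\mathcal Y_\lambda\to\Pp^1\times X_0$ be the bundle of lines in $\EE_\lambda$ that are conjugate to the highest weight line. Let $\LL_\lambda$ be the dual of its tautological line bundle. Let $\mathsf a$ and $\mathsf b$ be the pullbacks of the classes of a point of $X_0$ and of $\Pp^1$, respectively.

\begin{lemma}\label{lem:nef}
For every $\eta>0$ there is $u_0>0$, independent of $\lambda$, such that the real class $\LL_\lambda+x\mathsf a+y\mathsf b$ is nef whenever
\[
 0<x\leq u_0|\lambda|,\qquad xy\geq(1+\eta)\kappa|\lambda|^2.
\]
\end{lemma}

\begin{proof}
The constants $C_1,C_2,\dots$ below depend only on $\PP$ and $\eta$.

Let $\omega_1=e\,dA_\zeta$ be the sum of the fiber integral of $|a|^2dA_\zeta\,dA_z$ and a K\"ahler form on $\Pp^1$ of mass $\eta\kappa/2$. Its mass is $\kappa'=(1+\eta/2)\kappa$. Let $\omega_2$ be a K\"ahler form on $X_0$ of mass one. The formula
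\[
 \sigma(\xi)=e^{-1}|a_\xi|^2\,dA_z
\]
defines a two-form along $X_0$, with values in quadratic forms in $\xi$. By completing the square, we obtain for every $u>0$ an inequality of $(1,1)$-forms
\begin{equation}\label{eq:pointwise}
 \langle\xi,\Omega\rangle\leq(u^{-1}+C_1)\,\omega_1+u\,\sigma(\xi)\qquad(|\xi|=1).
\end{equation}

On $\{\zeta\}\times X_0$, the flat bundle of traceless quadratic forms has no flat sections, since $H^0(E_{\rho'}(\PP_\zeta))=0$. By Poincar\'e duality, its second de Rham cohomology vanishes. The scalar part of $\sigma$ has integral $f(\zeta)\leq1$ on this curve. Therefore $\sigma-f\,|\cdot|^2\omega_2$ is exact on each fiber. The fiberwise Green operators give a smooth primitive $\beta$, involving only $dz$ and $d\bar z$. On the whole surface,
\begin{equation}\label{eq:primitive}
 \sigma=f\,|\cdot|^2\omega_2+d_\nabla\beta+\beta',
\end{equation}
where each term of the smooth form $\beta'$ contains one differential from each factor.

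Let $\Gamma\to\mathcal Y_\lambda$ be a map from a smooth projective curve, of degrees $d_1$ over $\Pp^1$ and $d_2$ over $X_0$. Let $\Lambda\subset\EE_\lambda|_\Gamma$ be the tautological line bundle, and let $\mathrm{II}$ be its second fundamental form. For a local unit section $v$ of $\Lambda$, the formula
\[
 \langle\xi,\xi'\rangle=|\lambda|^{-1}\langle\xi'v,v\rangle
\]
defines a global unit section $\xi$ of the bundle associated with $\mathfrak p$ on $\Gamma$.

A standard negative root vector sends a unit highest weight vector to a vector of squared length $\langle\lambda,\alpha^\vee\rangle$. So the component $(\xi'v)^\perp$ orthogonal to $\Lambda$ has length $O(|\lambda|^{1/2}|\xi'|)$. Since
\[
 \langle\nabla\xi,\xi'\rangle=2|\lambda|^{-1}\operatorname{Re}\langle(\xi'v)^\perp,\mathrm{II}(v)\rangle,
\]
we get $|\lambda|\,|\nabla\xi|^2=O(|\mathrm{II}|^2)$. The Chern--Weil formula for a subbundle now gives
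\begin{equation}\label{eq:CW}
 \frac{\deg\Lambda}{|\lambda|}\leq\int_\Gamma\langle\xi,\Omega\rangle-C_2^{-1}\|\nabla\xi\|^2.
\end{equation}
Here we use the $L^2$ norm of one-forms on $\Gamma$, which does not depend on a choice of conformal metric.

Apply Stokes' theorem to the one-form $\beta(\xi)$ on $\Gamma$. By \eqref{eq:primitive} and Cauchy--Schwarz,
\[
 \int_\Gamma\sigma(\xi)\leq d_2+C_3\sqrt{d_1d_2}+C_3\sqrt{d_2}\,\|\nabla\xi\|.
\]
Insert this and \eqref{eq:pointwise} into \eqref{eq:CW}. Use $2u\sqrt{d_1d_2}\leq d_1+u^2d_2$, and maximize over the value of $\|\nabla\xi\|$. The result is
\[
 \frac{\deg\Lambda}{|\lambda|}\leq\Bigl(\frac{\kappa'}u+C_4\Bigr)d_1+(u+C_4u^2)\,d_2.
\]
Choose $u$ with $u+C_4u^2=x/|\lambda|$, so that $u\leq u_0$. For small $u_0$ we have $(\kappa'+C_4u)(1+C_4u)\leq(1+\eta)\kappa$. Hence $\deg\Lambda\leq yd_1+xd_2$, which is the required inequality.
\end{proof}

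\subsection{The splitting type on an \'etale cover}

\begin{proof}[Proof of Proposition~\ref{prop:hecke}]
Let $X\to X_0$ be a connected \'etale cover of degree $n$. Mark a point that does not lie over the modification point of $\PP$. Pull back $\PP$, the flag bundles and the classes $\mathsf a,\mathsf b$ to $\Pp^1\times X$, keeping their names. Nefness is preserved. Put $w=\chi(N)/n$. Numerically,
\[
 N\equiv(w+4)\mathsf a,\qquad K_X\equiv8\mathsf a.
\]

As a $\widetilde G$-module, $V$ is a sum of copies of one module $V(\lambda)^\vee$, and $|\lambda|\to\infty$ as $m_i\to\infty$. The bundle $\EE_\lambda^\vee$ is unitary flat on each curve $\{\zeta\}\times X$, and $\deg N>\deg K_X$. So $\EE_\lambda^\vee\otimes N$ has no $H^1$ on these curves. By \eqref{eq:ch2}, the vector bundle $\WW_\lambda=p_*(\EE_\lambda^\vee\otimes N)$ on $\Pp^1$ has slope $-\mu$, where
\[
 \mu=\kappa c_\lambda/w>0.
\]

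\smallskip\noindent\textbf{Claim.}
For suitable $w_0$ and $m_0$, every summand $\OO(-y)$ of $\WW_\lambda$ satisfies
\[
 (1-\delta)\mu\leq y\leq(1+\delta)\mu.
\]

We first deduce the proposition. Extend the structure group of $\PP$ to $G'$. The resulting family is a simultaneous Hecke modification of $\PP_0$ at $n$ points of $X$. The same modification can be applied to any $G'$-bundle with finite order trivializations at these points. The vanishing of $H^1$ and the bounds in the claim are open conditions on such framed bundles. Hence a general $P\in\Bun^0(X)$ lies on a test family whose direct image has slope $-\mu$ and satisfies the same bounds.

Its subbundles have slope at most $-(1-\delta)\mu$, and its quotients have slope at least $-(1+\delta)\mu$. For an $s$-admissible subspace this gives
\[
 s\geq(1-\delta)t,\qquad 1-s\leq(1+\delta)(1-t).
\]
Together these say that $s\geq t-\delta\phi(t)$.

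We now prove the claim. Let $\eta>0$, take $u_0$ from Lemma~\ref{lem:nef}, and assume $w+4\leq u_0|\lambda|$.

\emph{The upper bound.} Put $\lambda'=\lambda+\lambda_0$ and
\[
 y_+=\frac{(1+\eta)\kappa|\lambda'|^2}{w-5}.
\]
The variety $\mathcal Y_{\lambda'}$ is the full flag bundle, and its relative canonical bundle is $\LL_{\lambda_0}^{-1}$. The class $\LL_{\lambda'}+(w-5)\mathsf a+y_+\mathsf b$ is nef and relatively ample. Adding the pullback of an ample class, we see that
\[
 \LL_{\lambda'}+(w-4)\mathsf a+(\lfloor y_+\rfloor+1)\mathsf b
\]
is ample. By Kodaira vanishing, $\LL_\lambda\otimes N\otimes\OO_{\Pp^1}(\lfloor y_+\rfloor-1)$ has no $H^1$ on the full flag bundle. The Borel--Weil theorem and the Leray sequence give $H^1(\Pp^1,\WW_\lambda(\lfloor y_+\rfloor-1))=0$. Thus every summand $\OO(-y)$ has $y\leq y_+$.

\emph{The lower bound.} Let $k=\dim\mathcal Y_\lambda\leq\dim\gfr_i$. For real $y$, put
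\[
 \Xi_y=\LL_\lambda+N+y\mathsf b,\qquad y_-=\frac{\kappa|\lambda|^2}{w+4}.
\]
For integers $y$ and $j\geq1$, Borel--Weil--Bott, Riemann--Roch and \eqref{eq:ch2} give
\[
 \chi(\mathcal Y_\lambda,j\Xi_y)=n\dim V(j\lambda)\,\bigl[(jy+1)(j(w+4)-4)-\kappa c_{j\lambda}\bigr].
\]
The leading term in $j$ shows that $\Xi_y^k=kv(y-y_-)$ for some $v>0$. Since $\mathsf b^2=0$, we have $\Xi_y^{k-1}\cdot\mathsf b=v$.

Put $y_1=(1+\eta)y_-$. The class $\Xi_{y_1}$ is nef by Lemma~\ref{lem:nef}. If $\OO(-y)$ is a summand of $\WW_\lambda$, then $\Xi_y$ is effective, so
\[
 0\leq\Xi_y\cdot\Xi_{y_1}^{k-1}=kv\eta y_-+(y-y_1)v.
\]
Hence $y\geq(1-\eta\dim\gfr_i)y_-$.

Finally,
\[
 \frac{y_+}\mu=(1+\eta)\frac{w}{w-5}\frac{|\lambda'|^2}{c_\lambda},\qquad
 \frac{y_-}\mu=\frac w{w+4}\frac{|\lambda|^2}{c_\lambda}.
\]
Choose first $\eta$ small and then $w_0$ large. Then choose $m_0$ so large that $4w_0+4\leq u_0|\lambda|$ and that $|\lambda'|^2/c_\lambda$ and $|\lambda|^2/c_\lambda$ are close to $1$. This proves the claim.
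\end{proof}

\section{The degeneration and stability}\label{sec:proof}

\subsection{The quotient estimate}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
There are finitely many factors, so we may fix $i$. Take $L$ and $\eps_0$ from Section~\ref{sec:chain}. Apply Proposition~\ref{prop:hecke} with $\delta=\eps_0/(64L)$ to obtain $w_0$ and $m_0$. For $g\geq\max\{4L,2w_0\}$, put
\[
 \ell=\Bigl\lfloor\frac g{4L}\Bigr\rfloor,\qquad
 n=\Bigl\lfloor\frac g{2w_0}\Bigr\rfloor,\qquad
 k=g-1-\ell,\qquad g_Y=g-(4n+1)-\ell L.
\]
Then $\ell\geq g/(8L)$, $w_0\leq k/n\leq4w_0$ and $g_Y\geq3$.

\emph{The special curve.} Put $J=\ell L$. We construct a chain
\[
 \mathcal C_0=X\cup D_1\cup\dots\cup D_\ell\cup Y
\]
with irreducible components $X=C_0,C_1,\dots,C_J,C_{J+1}=Y$. Each $D_j$ consists of $L$ consecutive components. Write $p_a=C_{a-1}\cap C_a$.

Define integers $n_a$ by descending induction, starting from $n_{J+1}=g_Y-1$. Put $n_a=n_{a+1}$ if $a\equiv1\pmod L$, and $n_a=n_{a+1}+1$ otherwise. Choose the chains $D_j$ by Proposition~\ref{prop:chain}, with $j_a=n_{a+1}+1$. Choose the pointed curve $X$ by Proposition~\ref{prop:hecke}.

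Let $Y$ be a smooth curve of genus $g_Y$, with a point $y_0$ defining the $G/G'$-bundle as in Section~\ref{subsec:special}. Choose $p_{J+1}\in Y$ general. By Proposition~\ref{prop:WW}(ii) for $\rho^\vee$ and Serre duality, a general bundle $P$ in the stack $\MM$ of $Y$ satisfies
\begin{equation}\label{eq:Y}
 H^*\bigl(Y,E(P)\otimes K_Y(-(g_Y-1)p_{J+1})\bigr)=0.
\end{equation}

\emph{The smoothing.} The curve $\mathcal C_0$ is stable of genus $g$. In an \'etale chart of $\overline{\mathcal M}_g$ at $\mathcal C_0$, take a formal arc with general tangent direction and algebraically independent coordinates. It gives a smoothing $\mathcal C$ over $\C[[\varpi]]$ with regular total space. Extend $y_0$ to a section $y$.

The curves $C$ and $\mathcal C_\Bbbk$ both lie over the generic point of the moduli space of curves over $\mathbb Q$. The fields $\C$ and $\Bbbk$ are algebraically closed and have the same transcendence degree over its function field. So some field isomorphism $\C\simeq\Bbbk$ carries $C$ to $\mathcal C_\Bbbk$. It preserves $G$, $\rho$ and $\tau$, which are defined by root data.

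Tensoring by a suitable degree zero $Z(G)^0$-bundle changes $Q$ into any other bundle of the same type, and leaves the adjoint bundles unchanged. We may therefore assume that $\mathcal G$ is a quotient of $\VV_{\rho^\vee}$ in the setting of Section~\ref{subsec:special}.

\emph{The line bundle.} Put
\[
 F=\omega_{\mathcal C/\C[[\varpi]]}\otimes\OO\Bigl(\sum_{a=1}^{J+1}n_a(C_a+\dots+C_{J+1})\Bigr).
\]
For $1\leq a\leq J$, we have $F|_{C_a}=\OO((1-n_a)p_a+(1+n_{a+1})p_{a+1})$. Filter $F|_{\mathcal C_0}$ by the subsheaves of sections vanishing on $X$, on $X\cup D_1$, and so on. The graded pieces are
\[
 N_0=F|_X,\qquad N_j=F|_{D_j}(-p_{(j-1)L+1})\quad(1\leq j\leq\ell),\qquad K_Y(-(g_Y-1)p_{J+1}).
\]
By the choice of the $n_a$, each $N_j$ with $j\geq1$ has the form \eqref{eq:N}. Since $\chi(F|_{\mathcal C_0})=g-1$, we get $\chi(N_0)=k$.

Put $D_0=X$. The irreducible stack $\BB_0$ maps onto each $\Bun^0(D_j)$ and onto the stack $\MM$ of $Y$. So the restrictions of a general $P\in\BB_0$ satisfy \eqref{eq:Y} and the conclusions of Propositions~\ref{prop:chain} and~\ref{prop:hecke}. In particular, $\BB_0^\circ\neq\emptyset$. Near such a point, $\WW$ is filtered by subbundles with graded fibers
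\[
 W_j=H^0(D_j,E(P)\otimes N_j),\qquad\dim W_0=kr,\qquad\dim W_j=r\quad(j\geq1).
\]

\emph{The graded subspaces.} Let $\ZZ$ be given by Lemma~\ref{lem:special}. Choose $P\in\BB_0'$ general, so that the intersections of $\ZZ$ with this filtration also have constant rank near $P$. Let $Z_j\subset W_j$ be the graded pieces of $\ZZ|_P$. Put $t_j=\dim Z_j/\dim W_j$ and $s=b_i/e_i$. Then
\begin{equation}\label{eq:mean}
 (g-1)t=kt_0+t_1+\dots+t_\ell.
\end{equation}

We show that each $Z_j$ is $s$-admissible. A test family $\PP$ through $P|_{D_j}$ is trivial along the marked points. It therefore glues to the constant family on the rest of $\mathcal C_0$, and gives a map $f:B\to\BB_0^\circ$ with $f(0)=P$. By Lemma~\ref{lem:special} and \eqref{eq:RR},
\[
 \deg\ZZ_f\geq b_i\deg f^*\mathcal D_i=s\deg\WW_\PP.
\]
The $j$th graded piece of $f^*\WW$ is $\WW_\PP$, and all the others are trivial. Subsheaves of trivial bundles have nonpositive degree. Hence the $j$th graded piece of $\ZZ_f$ has degree at least $s\deg\WW_\PP$. Near $0$ it is a subbundle with fiber $Z_j$, so its saturation is the subbundle required by the definition.

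\emph{The estimate.} Propositions~\ref{prop:chain} and~\ref{prop:hecke} now give
\[
 s\geq t_0-\delta\phi(t_0),\qquad s\geq t_j+\eps_0\phi(t_j)\quad(1\leq j\leq\ell).
\]
In particular, $s\geq0$. If $s\geq1$, the conclusion holds for every $\eps\leq1$, so assume $s<1$. Since $\phi$ is $1$-Lipschitz, $\delta\leq1/2$ and $\eps_0\leq1$, these inequalities imply
\[
 t_0\leq s+2\delta\phi(s),\qquad t_j\leq s-\frac{\eps_0}2\phi(s)\quad(1\leq j\leq\ell).
\]
Substituting in \eqref{eq:mean}, and using $\ell\geq g/(8L)$ and $k\leq g$, we obtain
\[
 (g-1)(s-t)\geq\Bigl(\frac{\eps_0\ell}2-2\delta k\Bigr)\phi(s)\geq\frac{\eps_0g}{32L}\phi(s).
\]
Finally, $\phi(t)\leq\phi(s)+(s-t)$. Hence $s\geq t+\eps\phi(t)$ with $\eps=\eps_0/(64L)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=M_{G,Q}^\tau(C)$]
Take $g_0(G)\geq\max\{g_0,m_0\}$, with the constants of Theorem~\ref{thm:gap}. If $m_\rho\leq g-1$, stability is \cite[Theorem~1.1]{WW26}. So assume that $m_i\geq g$ for some $i$.

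Let $\mathcal G$ be a torsion-free quotient as in \eqref{eq:quotient}, with $0<t<1$. Theorem~\ref{thm:gap} gives $b_i>te_i$ whenever $m_i\geq g$. Proposition~\ref{prop:WW}(iv) gives $b_i\geq te_i$ for the other indices. For every ample Cartier divisor $H$, Proposition~\ref{prop:WW}(i) and \eqref{eq:c1} then give
\[
 \mu_H(\mathcal G)>\frac{\sum_ie_i\,\Theta_i\cdot H^{\dim M-1}}{(g-1)r}\geq\mu_H(\VV_\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=M_G^\tau(C)$]
We use the reduction in \cite[Proposition~4.8 and \S5.1]{WW26}. Central tensoring gives a finite \'etale cover
\[
 \beta:M_{G,Q}^\tau(C)\times M^0_{Z(G)^0}(C)\longrightarrow M.
\]
For $H$ ample, $\beta^*H$ is numerically a sum of ample classes pulled back from the two factors. Neither fact involves $\rho$. Flat base change over $U$ and reflexivity give $\beta^*\VV_\rho\simeq\operatorname{pr}_1^*\VV_\rho$.

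This sheaf is stable along the first factor, by the case just proved, and trivial along a general copy of the second. Its slope minus that of a nonzero subsheaf of smaller rank is a positive combination of the corresponding differences along the two factors. The first difference is positive and the second is nonnegative. Thus $\beta^*\VV_\rho$ is stable, and so is $\VV_\rho$.
\end{proof}

\end{document}
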